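\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Upper cluster algebras as Krull domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Mathematics Subject Classification : 13F60, 13F05, 13A15}
\thanks{Words and phrases : Upper cluster algebra, Krull domain, weakly Krull domain, finite character, reflection group}


\begin{abstract}
Let $K$ be a field and $U$ be the upper cluster algebra of a quiver over $K$. We show that $U$ need not be a Krull domain, or even a weakly Krull domain. There is a counterexample with four vertices, and there is none with fewer mutable vertices. More generally, we attach a reflection group $W$ to the quiver and prove that $W$ is finite whenever $U$ is weakly Krull. If any two exchange binomials of a seed are equal or coprime (for example, if each mutable vertex meets a simple arrow), then $U$ is a Krull domain if and only if $W$ is finite.
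\end{abstract}
\maketitle

\section{Introduction}

Write $X^1(R)$ for the set of height-one primes of an integral domain $R$. Krull domains are singled out by three conditions:

\vspace{.2cm}

(i) $R$ is the intersection of the rings $R_P$ with $P \in X^1(R)$,

(ii) no nonzero element of $R$ lies in infinitely many $P \in X^1(R)$, and

(iii) each $R_P$ with $P \in X^1(R)$ is a discrete valuation ring.

\vspace{.2cm}
\noindent
If only (i) and (ii) are required, then $R$ is said to be weakly Krull \cite{amz}. An intersection of Laurent polynomial rings inside a common quotient field is always an intersection of discrete valuation rings. When finitely many Laurent polynomial rings suffice, it is a Krull domain. When infinitely many are needed, condition (ii) is in doubt.

The upper cluster algebras of Berenstein, Fomin and Zelevinsky \cite{bfz} are such intersections, with one Laurent polynomial ring for each seed. It was shown in \cite{bfz} that one seed and its neighbors suffice if the exchange binomials of every seed are pairwise coprime, and that this holds if the exchange matrix has full rank. Muller \cite{mul} proved that locally acyclic cluster algebras are noetherian, integrally closed, and equal to their upper cluster algebras. Hence all these upper cluster algebras are Krull domains. Garcia Elsener, Lampe and Smertnig \cite{gels} began the study of class groups and factorizations on this basis, and it was continued in \cite{ck, pom, ps}. They also found that the (lower) cluster algebra of the Markov quiver is not a Krull domain. Upper cluster algebras that are not finitely generated were constructed in \cite{spe, ghk}, but this does not prevent a ring from being Krull. To the best of our knowledge, it has remained open whether every upper cluster algebra is a Krull domain (cf.\ \cite{gels, pom, ps}).

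In this paper, we answer this question in the negative. Over any field, and over $\Z$, the upper cluster algebra of the oriented $4$-cycle with double arrows has a cluster variable lying in infinitely many height-one primes (Corollary \ref{example}). We also identify the obstruction. If two columns of the exchange matrix of a seed are equal, then interchanging the two cluster variables is an automorphism of the upper cluster algebra $U$. Let $W$ be the group generated by all such automorphisms. Our main result, Theorem \ref{main}, says that $W$ is finite if $U$ is weakly Krull. Conversely, if $W$ is finite and any two exchange binomials of a seed are equal or coprime, then $U$ is a Krull domain. In the last section, we obtain a counterexample from every symmetric generalized Cartan matrix that is not of finite type. We also extend the full rank theorem to corank one under the same hypothesis on the binomials, and show that three mutable vertices never give a counterexample.

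Our approach resembles in part the way Chang, Fadinger and Windisch \cite{cfw} characterize weakly Krull semigroup rings. They invert the monomials to reach a group ring, separate the primes that survive there from those containing a monomial, and probe the latter with binomials. We separate primes similarly, for all seeds at once. Several ideas have earlier sources. Primes indexed by sets of vertices with a common exchange factor occur in \cite{gels} for acyclic seeds. The computation in the proof of Proposition \ref{starfish} extends the one in \cite[Section 4]{bfz}. Weyl groups generated by mutations and interchanges of variables are familiar from \cite{bgm, lmnt}, and for exchange matrices of rank two they reflect the geometry of rational surfaces described in \cite{ghk}. What we add is their relation to condition (ii).

\section{Definitions related to cluster algebras}

Throughout, $K$ is a field of any characteristic, $1 \leq n \leq m$ are integers, and $F$ is a rational function field in $m$ variables over $K$. We put $[b]_+ = \max\{b,0\}$, and we write $\mm_V$ for the maximal ideal of a valuation ring $V$. A Mori domain is a domain with the ascending chain condition on integral divisorial ideals. Noetherian domains are Mori, and every Mori domain satisfies (ii) \cite[Section 2.2]{gh}.

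\subsection{Seeds}
A \emph{seed} is a pair $\Sigma = (\xx, B)$. Here $\xx = (x_1, \dots, x_m)$ is a system of algebraically independent generators of $F$ over $K$, and $B = (b_{ij})$ is an $m \times n$ integer matrix whose upper $n \times n$ block is skew-symmetric. Thus $B$ encodes a quiver with $n$ mutable and $m-n$ frozen vertices. We assume that no column $b_k$ of $B$ is zero. For $k \leq n$, put
$$f_k = \prod_i x_i^{[b_{ik}]_+} + \prod_i x_i^{[-b_{ik}]_+} \quad \text{and} \quad y_k = \prod_i x_i^{b_{ik}}.$$
We call $f_k$ an \emph{exchange binomial}. The \emph{mutation} $\mu_k\Sigma = (\xx', B')$ replaces $x_k$ by $x_k' = f_k/x_k$, keeps the other variables, and has
\begin{equation} \label{matrix}
b'_{ij} = \begin{cases} -b_{ij} & \text{if } k \in \{i,j\},\\
b_{ij} + [b_{ik}]_+ b_{kj} + b_{ik}[-b_{kj}]_+ & \text{otherwise.} \end{cases}
\end{equation}
Each $\mu_k$ is an involution, and $\mu_i\mu_j\Sigma = \mu_j\mu_i\Sigma$ if $b_{ij} = 0$. It follows from \eqref{matrix} that the greatest common divisor $d_j$ of the entries of $b_j$ is unchanged by mutation. It also follows that $y_k' = y_k^{-1}$, that $y'_j = y_j$ if $j \neq k$ and $b_{kj} = 0$, and that
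\begin{equation} \label{yrule}
y_j' = y_j\,\big(1 + y_k^{-\sgn b_{kj}}\big)^{-b_{kj}} \quad \text{if } b_{kj} \neq 0
\end{equation}
(cf.\ \cite[Proposition 3.9]{fz4}).

We fix an initial seed. From now on, a seed means one obtained from it by mutations and permutations of the indices $1, \dots, n$. The elements $x_1, \dots, x_n$ of the various seeds are the \emph{cluster variables}, and $x_{n+1}, \dots, x_m$ are the \emph{frozen variables}. Let
$$L_\Sigma = K[x_1^{\pm 1}, \dots, x_m^{\pm 1}] \quad \text{and} \quad U = \bigcap_\Sigma L_\Sigma .$$
Then $U$ is the \emph{upper cluster algebra}. The \emph{cluster algebra} $A$ is the $K$-algebra generated by the cluster variables, the frozen variables and the inverses of the frozen variables.

Let $K_0$ be the image of $\Z$ in $K$. By the Laurent phenomenon (\cite[Theorem 3.1]{fz1} and \cite[Proposition 11.2]{fz2}), every cluster variable belongs to
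$$L^0_\Sigma = K_0[x_1^{\pm 1}, \dots, x_n^{\pm 1}, x_{n+1}, \dots, x_m]$$
for every seed $\Sigma$. In particular, $A \subseteq U$. A unit of $U$ is a scalar multiple of a Laurent monomial in $\xx$. It cannot involve $x_k$ for $k \leq n$, because $x_k = f_k/x_k'$ and $f_k$ is a nonunit of $L_{\mu_k\Sigma}$. Hence the units of $U$ are the nonzero scalar multiples of Laurent monomials in the frozen variables.

\subsection{Gradings}
A \emph{grading} is a vector $g \in \Z^m$ with $g^TB = 0$ (cf.\ \cite{gra}). If $x_i$ is given degree $g_i$, then each $y_k$ has degree zero and each $f_k$ is homogeneous. So $x_k'$ is homogeneous of degree
\begin{equation} \label{grule}
g_k' = -g_k + \sum_i [b_{ik}]_+ g_i.
\end{equation}
By \eqref{yrule}, replacing $g_k$ with $g_k'$ gives a grading of $\mu_k\Sigma$. We use this rule to identify the gradings of all seeds.

We say that $h \in F^\times$ is \emph{homogeneous} if it is a quotient of two elements of $L_\Sigma$ that are homogeneous for every grading, and we write $g(h)$ for its degree. Neither notion depends on $\Sigma$.

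\subsection{Twins}
Two distinct indices $i, j \leq n$ are \emph{twins} in $\Sigma$ if $b_i = \pm b_j$, or equivalently if $f_i = f_j$. They are \emph{parallel} if $b_i = b_j$ and \emph{opposite} if $b_i = -b_j$. In both cases $b_{ij} = 0$.

A \emph{twin class} is a maximal set $C$ of indices with the same exchange binomial $f$; it may have just one element. The binomial $f$ involves no $x_j$ with $j \in C$. By \eqref{matrix}, mutation at $k \in C$ changes the sign of $b_k$ and keeps the other columns indexed by $C$. Also, $C$ is still a twin class after this mutation, with the same binomial. Hence, for $S \subseteq C$, the seed $\mu_S\Sigma$ obtained by mutating once at each index of $S$ is well defined. Its new variables are $f/x_j$ for $j \in S$.

Let $i$ and $j$ be parallel twins in $\Sigma$. By skew-symmetry, the rows $i$ and $j$ of $B$ are equal as well. Hence the vector $\alpha = e_i - e_j$ is a grading of $\Sigma$. Moreover, the $K$-automorphism $\rho$ of $F$ that interchanges $x_i$ and $x_j$, and fixes the other variables of $\Sigma$, sends $\Sigma$ to a relabeling of $\Sigma$. Since automorphisms commute with mutations, $\rho$ permutes the seeds.

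\begin{definition}
{\em We call $\rho$ a \emph{twin reflection} and $\alpha$ a \emph{twin root}. Let $W$ be the group generated by the twin reflections of all seeds, and let $\Phi$ be the set of the twin roots of all seeds.}
\end{definition}

The set $\Phi$ is obtained from the initial matrix by the rules \eqref{matrix} and \eqref{grule}, so it does not depend on $K$. The group $W$ permutes the cluster variables and the rings $L_\Sigma$. It acts on gradings by $(wg)(h) = g(w^{-1}h)$, and $\Phi$ is stable under this action. Checking on monomials, we find that
\begin{equation} \label{reflection}
\rho(h) = h\,(x_j/x_i)^{\alpha(h)} \quad \text{and} \quad \rho g = g + g(x_j/x_i)\,\alpha
\end{equation}
for all homogeneous $h$ and all gradings $g$. Thus \emph{$W$ fixes every homogeneous $h$ with $\alpha(h) = 0$ for all $\alpha \in \Phi$}. This applies to the frozen variables and to the elements $1 + y_k$ of every seed.

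\subsection{Pure mutation classes}
\begin{definition}
{\em We say that the mutation class is \emph{pure} if, in every seed $\Sigma$, any two exchange binomials are equal or have no common prime factor in $L_\Sigma$.}
\end{definition}

This can often be verified on a single seed.

\begin{proposition} \label{pure}
The mutation class is pure in each of the following cases.
\begin{enumerate}
\item No seed has two proportional columns.
\item $d_1 = \dots = d_n$. This holds if each column of $B$ has an entry $\pm 1$.
\item {\em char}$(K) \neq 2$ and each $d_k$ is a power of $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z_k$ be the Laurent monomial with exponent vector $b_k/d_k$. It belongs to a basis of the group of Laurent monomials, and $f_k$ is associated to $1 + z_k^{d_k}$. So, up to units, each prime factor of $f_k$ is a polynomial in $z_k$ with at least two terms.

Suppose that $i \neq j$ and that $f_i$ and $f_j$ have a common prime factor. Then $z_j = z_i^{\pm 1}$, which is impossible in case (1). Also, there is an element $\zeta$ algebraic over $K$ with $\zeta^{d_i} = \zeta^{d_j} = -1$. In case (3), this forces $d_i = d_j$. Thus, $b_i = \pm b_j$ in cases (2) and (3).
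\end{proof}

\section{Height-one primes; Preliminary results}

Let $\V(\Sigma)$ be the set of localizations of $L_\Sigma$ at its height-one primes, and put
$$\V = \bigcup_\Sigma \V(\Sigma) \quad \text{and} \quad \E(\Sigma) = \V \setminus \V(\Sigma).$$
The members of $\V$ are discrete valuation rings of $F$, and they are permuted by $W$. Since each $L_\Sigma$ is a UFD,
\begin{equation} \label{decomposition}
U = \bigcap_{V \in \V} V = L_\Sigma \cap \bigcap_{V \in \E(\Sigma)} V.
\end{equation}
This is our substitute for the decomposition of a semigroup ring in \cite[Section 3]{cfw}. The next lemma shows that $\E(\Sigma)$ plays the role of the primes containing a monomial.

\begin{lemma} \label{primes}
Let $R$ be a ring with $A \subseteq R \subseteq U$, let $\Sigma = (\xx, B)$ be a seed, and let $V \in \V$.
\begin{enumerate}
\item $P = \mm_V \cap R$ is a height-one prime of $R$, and $R_P = V$.
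\item $V \in \V(\Sigma)$ if and only if $x_1, \dots, x_n$ are units of $V$.
\item If $V \in \V(\Sigma)$, then $V \in \V(\mu_k\Sigma)$ if and only if $f_k$ is a unit of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $L_\Sigma = R[(x_1 \cdots x_n)^{-1}]$, and likewise for every seed. Hence $V$ is a localization of $R$, which gives (1). If $x_1 \cdots x_n \notin P$, then $R_P$ is a localization of $L_\Sigma$ at a height-one prime. The converse is clear, so (2) holds. Finally, (3) follows from (2) and $x_kx_k' = f_k$.
\end{proof}

\begin{proposition} \label{finite}
The following statements are equivalent for any seed $\Sigma$.
\begin{enumerate}
\item $U$ is a Krull domain.
\item $U$ is a weakly Krull domain.
\item Some ring $R$ with $A \subseteq R \subseteq U$ is weakly Krull or Mori.
\item $\E(\Sigma)$ is finite.
\item $U$ is the intersection of finitely many of the rings $L_{\Sigma'}$.
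\end{enumerate}
\end{proposition}

\begin{proof}
The implications (1) $\Rightarrow$ (2) $\Rightarrow$ (3) are clear.

(3) $\Rightarrow$ (4) By Lemma \ref{primes}, distinct members of $\E(\Sigma)$ give distinct height-one primes of $R$ containing $x_1 \cdots x_n$. There are only finitely many such primes, because $R$ satisfies (ii).

(4) $\Rightarrow$ (5) For each $V \in \E(\Sigma)$, choose a seed $\Sigma_V$ with $V \in \V(\Sigma_V)$. Then $U = L_\Sigma \cap \bigcap_V L_{\Sigma_V}$ by \eqref{decomposition}.

(5) $\Rightarrow$ (1) A finite intersection of Krull subrings of a field is a Krull domain.
\end{proof}

\section{Krull upper cluster algebras}

In this section, we relate the finiteness of $\E(\Sigma)$ to that of $W$. We first show that little is lost in passing from $W$ to its action on $\Phi$.

\begin{lemma} \label{kernel}
The subgroup $W_1 = \{w \in W \mid w\alpha = \alpha \text{ for all } \alpha \in \Phi\}$ is finite. Moreover, $W$ is finite if and only if $\Phi$ is finite.
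\end{lemma}

\begin{proof}
Let $w \in W_1$, let $x$ be a cluster variable, and put $h = w(x)/x$. Then $h$ is homogeneous and $\alpha(h) = 0$ for all $\alpha \in \Phi$, so $w(h) = h$. Hence $h^sx = w^s(x)$ is a cluster variable for every $s \in \Z$. All these elements lie in the UFD $L^0_\Sigma$, which is possible only if $h$ is a unit of $L^0_\Sigma$. This holds for every seed $\Sigma$, so $h$ is also a unit of $U$. Comparing the units of $U$ with those of $L^0_\Sigma$, we get $h \in K_0^\times$. Now $K_0^\times$ is finite, and $w$ is determined by its values on the $n$ cluster variables of one seed. Thus, $W_1$ is finite.

If $\Phi$ is finite, then $W_1$ has finite index in $W$, so $W$ is finite. Conversely, let $\rho$ be the twin reflection of a twin root $\alpha$. By \eqref{reflection}, the gradings $g$ with $\rho g = -g$ are the integer multiples of $\alpha$. Hence $\rho$ determines $\alpha$ up to sign, and $|\Phi| \leq 2|W|$.
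\end{proof}

\begin{lemma} \label{necessary}
If $\E(\Sigma)$ is finite, then $W$ is finite.
\end{lemma}

\begin{proof}
Let $V \in \E(\Sigma)$, and follow a sequence of mutations from a seed $\Sigma_V$ with $V \in \V(\Sigma_V)$ to $\Sigma$. At some step we meet a seed $\Sigma'$ and an index $k$ with $V \in \V(\Sigma') \setminus \V(\mu_k\Sigma')$. By Lemma \ref{primes}(3), the element $h_V = 1 + y_k$ of the seed $\Sigma'$ lies in $\mm_V$. It is nonzero, and it is fixed by $W$. Hence
$$\E^* = \{V' \in \V \mid h_V \in \mm_{V'} \text{ for some } V \in \E(\Sigma)\}$$
is stable under $W$ and contains $\E(\Sigma)$. It is finite, because each $h_V$ has positive value in only finitely many members of $\V(\Sigma)$.

Suppose that $w \in W$ fixes every member of $\E^*$, and let $x_i$ be a variable of $\Sigma$. If $V \in \E^*$, then $w$ preserves the normalized valuation of $V$, so $w(x_i)/x_i$ is a unit of $V$. If $V \in \V \setminus \E^*$, then both $V$ and $w^{-1}(V)$ belong to $\V(\Sigma)$, so $x_i$ and $w(x_i)$ are units of $V$. By \eqref{decomposition}, $w(x_i)/x_i$ is a unit of $U$. Twin roots vanish on the frozen variables, so $\alpha(w(x_i)) = \alpha(x_i)$ for all $i$ and all $\alpha \in \Phi$. Thus $w \in W_1$.

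Therefore, $W$ acts on the finite set $\E^*$ with kernel contained in $W_1$, and Lemma \ref{kernel} completes the proof.
\end{proof}

For the converse, we have to account for all members of $\V$. Let $\V^+(\Sigma)$ be the union of the sets $\V(\mu_S\Sigma)$, where $S$ runs over all subsets of all twin classes of $\Sigma$. It contains $\V(\Sigma)$ and each $\V(\mu_k\Sigma)$.

\begin{proposition} \label{starfish}
Assume that the mutation class is pure. Then $\V = W \cdot \V^+(\Sigma)$ for every seed $\Sigma$. Consequently,
$$U = \bigcap_{w \in W} \bigcap_S w(L_{\mu_S\Sigma}),$$
where $S$ runs over all subsets of all twin classes of $\Sigma$.
\end{proposition}

\begin{proof}
It suffices to show that $\V^+(\Sigma) \subseteq W \cdot \V^+(\Sigma')$ whenever $\Sigma' = \mu_k\Sigma$. Indeed, $W \cdot \V^+(\Sigma)$ is then independent of $\Sigma$, so it contains all of $\V$.

Let $\Sigma = (\xx, B)$, let $C$ be a twin class of $\Sigma$ with binomial $f$, let $S \subseteq C$, and let $V \in \V(\mu_S\Sigma)$. If $k \in C$, then $C$ is a twin class of $\Sigma'$ and $\mu_S\Sigma = \mu_{S \triangle \{k\}}\Sigma'$, where $\triangle$ denotes symmetric difference. Hence $V \in \V^+(\Sigma')$. So we assume that $k \notin C$.

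\vspace{.2cm}
\noindent
{\bf Claim.} After replacing $V$ by a translate under $W$, we may assume that the columns $b_j$ with $j \in S$ are all equal.

(Proof. Write $C = C_+ \cup C_-$, where the columns are equal within each part and have opposite signs in different parts. In the seed $\Sigma_0 = \mu_{C_-}\Sigma$, all columns indexed by $C$ are equal. So every permutation $\sigma$ of $C$, applied to the variables of $\Sigma_0$, defines an element of $W$. This element fixes $f$, and therefore maps $L_{\mu_T\Sigma_0}$ onto $L_{\mu_{\sigma T}\Sigma_0}$ for each $T \subseteq C$. We have $\mu_S\Sigma = \mu_T\Sigma_0$ with $T = S \triangle C_-$. Choose $\sigma$ such that $\sigma T \subseteq C_-$ or $\sigma T \supseteq C_-$. Then $\mu_{\sigma T}\Sigma_0 = \mu_{S'}\Sigma$, where $S' = \sigma T \triangle C_-$ is contained in $C_-$ or in $C_+$.)

\vspace{.2cm}
If $S = \emptyset$ or $f$ is a unit of $V$, then $V \in \V(\Sigma) \subseteq \V^+(\Sigma')$ by Lemma \ref{primes}(3). So let $S \neq \emptyset$ and $f \in \mm_V$. Put
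$$L = K[x_l^{\pm 1} \mid l \notin S] \quad \text{and} \quad \xi_j = f/x_j \ \text{ for } j \in S.$$
Then $f \in L$ and $L_{\mu_S\Sigma} = L[\xi_j^{\pm 1} \mid j \in S]$. Thus $V$ is the localization of this ring at a prime factor $\pi \in L$ of $f$. It follows that $x_j \in \mm_V$ for $j \in S$, and that the residue of each $\xi_j$ is transcendental over the quotient field $\kappa$ of $L/\pi L$.

By \eqref{matrix}, the columns indexed by $S$ are still equal in $\Sigma'$, so $S$ lies in a twin class of $\Sigma'$. We show that $V \in \V(\mu_S\Sigma')$. The variables of $\mu_S\Sigma'$ are the $x_l$ with $l \notin S \cup \{k\}$, the variable $x_k' = f_k/x_k$, and the elements $f_j'/x_j$ with $j \in S$, where $f'_j$ is the exchange binomial of $\Sigma'$. The variables $x_l$ with $l \notin S$ are units of $V$. So, by Lemma \ref{primes}(2), it remains to check that $f_k$ and each $f_j'/x_j$ are units of $V$. Let $b$ be the common value of $b_{kj}$ for $j \in S$.

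\vspace{.1cm}
\emph{Case 1: $b = 0$.} Then $f_k \in L$. Since $k \notin C$ and the mutation class is pure, $\pi$ does not divide $f_k$. So $f_k$ is a unit of $V$. Also $f_j' = f$, so $f_j'/x_j = \xi_j$ is a unit of $V$.

\vspace{.1cm}
\emph{Case 2: $b \neq 0$.} Since $b_{jk} = -b$ for $j \in S$, we have
$$\varepsilon := y_k^{-\sgn b} = u \prod_{j \in S} x_j^{|b|} \in \mm_V$$
for a Laurent monomial $u \in L$. Now $f_k$ is the product of $1 + \varepsilon$ and a monomial in $L$. So $f_k$ and $x_k'$ are units of $V$.

Let $j \in S$. Then $f_j'$ is the product of $1 + y_j'$ and a monomial in variables of $\Sigma'$ that are not indexed by $S$, and this monomial is a unit of $V$. By \eqref{yrule},
$$\frac{1 + y_j'}{x_j} = \frac{1 + y_j}{x_j} + y_j \cdot \frac{(1+\varepsilon)^{-b} - 1}{\varepsilon} \cdot \frac{\varepsilon}{x_j}.$$
The first summand is the product of $\xi_j$ and a Laurent monomial in $L$, so its residue is transcendental over $\kappa$. In the second summand, $y_j$ belongs to $L$, and the middle factor belongs to $V$ and has residue $-b$. The last factor equals $u$ if $|b| = |S| = 1$, and it belongs to $\mm_V$ otherwise. Hence the second summand has its residue in $\kappa$. Therefore, the sum has nonzero residue, and $f_j'/x_j$ is a unit of $V$.

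\vspace{.1cm}
This proves the first assertion. The second follows from \eqref{decomposition}.
\end{proof}

\begin{theorem} \label{main}
Let $U$ be the upper cluster algebra of a quiver over a field $K$, and consider the following statements.
\begin{enumerate}
\item $U$ is a Krull domain.
\item $U$ is a weakly Krull domain.
\item The group $W$ is finite.
\item The set $\Phi$ is finite.
\end{enumerate}
Then $(1) \Leftrightarrow (2) \Rightarrow (3) \Leftrightarrow (4)$. If the mutation class is pure, then all four statements are equivalent.
\end{theorem}

\begin{proof}
Proposition \ref{finite} gives (1) $\Leftrightarrow$ (2), and together with Lemma \ref{necessary} it gives (2) $\Rightarrow$ (3). The equivalence (3) $\Leftrightarrow$ (4) is Lemma \ref{kernel}. If the mutation class is pure and $W$ is finite, then Proposition \ref{starfish} exhibits $U$ as an intersection of at most $2^n|W|$ Laurent polynomial rings. Thus, $U$ is a Krull domain.
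\end{proof}

\begin{corollary} \label{between}
If $\Phi$ is infinite, then no ring between $A$ and $U$ is weakly Krull or Mori. In particular, neither $A$ nor $U$ is noetherian.
\end{corollary}

\begin{proof}
Combine Theorem \ref{main} with Proposition \ref{finite}.
\end{proof}

When there are no twins, Proposition \ref{starfish} reduces to the theorem of Berenstein, Fomin and Zelevinsky for quivers.

\begin{corollary} \cite[Corollary 1.7]{bfz}
If the exchange binomials of every seed are pairwise coprime, then $U = L_\Sigma \cap L_{\mu_1\Sigma} \cap \dots \cap L_{\mu_n\Sigma}$.
\end{corollary}

\begin{proof}
The mutation class is pure, $W$ is trivial, and each twin class has one element.
\end{proof}

\begin{remark}
{\em (1) Suppose that $\Phi$ is finite and nonempty. Its elements are primitive vectors, so \eqref{reflection} shows that it is a reduced crystallographic root system in its real span, with Weyl group $W/W_1$.

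\vspace{.1cm}
(2) Purity is used only for the implication (3) $\Rightarrow$ (1) of Theorem \ref{main}. We have not decided whether this implication holds for mutation classes that are not pure.}
\end{remark}

\section{Applications of the main result}

We begin with a sufficient condition for $W$ to be infinite that can be read off from one seed.

\begin{theorem} \label{cartan}
Let $\{i, \bar{\imath}\}$, for $i \in I$, be disjoint pairs of opposite twins in a seed $\Sigma$. Form the graph on $I$ with $|b_{ij}|$ edges between $i$ and $j$. If this graph is not a disjoint union of Dynkin diagrams of types $A$, $D$, $E$, then $U$ is not weakly Krull. In particular, it is not a Krull domain.
\end{theorem}

\begin{proof}
The indices $i$ and $\bar{\imath}$ are parallel twins in $\mu_{\bar{\imath}}\Sigma$, with variables $x_i$ and $f_i/x_{\bar{\imath}}$. Let $\rho_i$ and $\alpha_i$ be the corresponding twin reflection and twin root. In the seed $\Sigma$, we have $\alpha_i = e_i + e_{\bar{\imath}}$, so the $\alpha_i$ are linearly independent. By \eqref{reflection},
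$$\rho_i g = g + g(h_i)\,\alpha_i, \quad \text{where} \quad h_i = \frac{f_i}{x_ix_{\bar{\imath}}}.$$
Clearly $\alpha_i(h_i) = -2$. Let $j \in I \setminus \{i\}$. Since $b_{\bar{\jmath}i} = -b_{ji}$, the variable $x_j$ occurs with exponent $|b_{ij}|$ in one monomial of $f_i$, and $x_{\bar{\jmath}}$ occurs with the same exponent in the other. Hence $\alpha_j(h_i) = |b_{ij}|$, and so
$$\rho_i\alpha_i = -\alpha_i \quad \text{and} \quad \rho_i\alpha_j = \alpha_j + |b_{ij}|\,\alpha_i.$$
Thus the $\rho_i$ act on $\bigoplus_{i \in I} \Z\alpha_i$ as the simple reflections of the symmetric generalized Cartan matrix of the graph. The group generated by these reflections is finite only if the matrix is of finite type \cite[Proposition 4.9]{kac}. Therefore, $W$ is infinite, and Theorem \ref{main} applies.
\end{proof}

Let $M$ be a skew-symmetric integer matrix without zero columns. Then the columns of
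$$B = \begin{pmatrix} M & -M \\ -M & M \end{pmatrix}$$
come in opposite pairs, and the graph in Theorem \ref{cartan} is the underlying graph of $M$. So every connected loopless graph that is not a Dynkin diagram of type $A$, $D$ or $E$ yields an upper cluster algebra that is not Krull. A triangle gives a quiver with six vertices and only simple arrows. A double edge gives the following example, for which we exhibit the primes explicitly. Its proof needs only Lemma \ref{primes}.

\begin{corollary} \label{example}
Let $n = m = 4$ and
$$B = \begin{pmatrix} 0 & 2 & 0 & -2 \\ -2 & 0 & 2 & 0 \\ 0 & -2 & 0 & 2 \\ 2 & 0 & -2 & 0 \end{pmatrix}.$$
Over any field, and over $\Z$, the cluster variable $x_1$ lies in infinitely many height-one primes of the upper cluster algebra of $B$. Hence this algebra is neither a Krull domain, nor weakly Krull, nor Mori.
\end{corollary}

\begin{proof}
First let $K$ be a field. We have $f_1 = f_3 = x_2^2 + x_4^2$ and $f_2 = f_4 = x_1^2 + x_3^2$. By \eqref{matrix}, each of $\mu_1\mu_3$ and $\mu_2\mu_4$ sends $\pm B$ to $\mp B$. Put $p_l = x_1/x_3$ for even $l$ and $p_l = x_2/x_4$ for odd $l$. Define $z_0 = x_1$, $z_1 = x_2$, and
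\begin{equation} \label{belt}
z_{l+1}z_{l-1} = p_{l-1}\,(1 + p_l^{-2})\,z_l^2 \quad \text{for } l \geq 1.
\end{equation}
Apply $\mu_1\mu_3$ and $\mu_2\mu_4$ alternately. By induction, the seed $\Sigma_l$ reached after $l$ steps has the variables $z_l$, $z_l/p_l$, $z_{l+1}$, $z_{l+1}/p_{l+1}$. Hence
$$L_{\Sigma_l} = K[p_0^{\pm 1}, p_1^{\pm 1}, z_l^{\pm 1}, z_{l+1}^{\pm 1}].$$

Let $\pi$ be a prime factor of $1 + p_1^2$ in $K[p_1]$, of multiplicity $e \geq 1$. For $k \geq 1$, let $v_k$ be the $\pi$-adic valuation of $L_{\Sigma_{2k}}$. Then $v_k(z_{2k}) = v_k(z_{2k+1}) = 0$. By \eqref{belt}, $v_k(z_{l+1}) - 2v_k(z_l) + v_k(z_{l-1})$ equals $e$ for odd $l$ and $0$ for even $l$. The unique solution is
$$v_k(z_{2j}) = e(j-k)^2 \quad \text{and} \quad v_k(z_{2j+1}) = e(j-k)(j-k+1).$$
In particular, $v_k(x_1) = ek^2$. So the valuation rings of the $v_k$ are pairwise distinct members of $\V$, and each has $x_1$ in its maximal ideal. Lemma \ref{primes}(1) now gives infinitely many height-one primes containing $x_1$ in every ring between $A$ and $U$.

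Finally, inverting the nonzero integers in the upper cluster algebra over $\Z$ gives a ring between $A$ and $U$ for $K = \Q$. Its height-one primes contract to distinct height-one primes of the algebra over $\Z$.
\end{proof}

The matrix in Corollary \ref{example} has $n = 4$ and $n - \rank B = 2$. We conclude by showing that the first number is the least possible, and that the second is the least possible for pure mutation classes.

\begin{corollary}
If the mutation class is pure and $\rank B \geq n-1$, then $U$ is a Krull domain.
\end{corollary}

\begin{proof}
Let $N(\Sigma) = \{g \in \Z^n \mid Bg = 0\}$. By skew-symmetry, each $g \in N(\Sigma)$ becomes a grading when it is extended by zeros. We claim that its transform $g'$ under \eqref{grule} belongs to $N(\mu_k\Sigma)$. Note that $\sum_j b_{kj}g_j = 0$ and $g_k' = -g_k + \sum_j [-b_{kj}]_+g_j$. So \eqref{matrix} gives $\sum_j b'_{kj}g_j' = 0$, and for $i \neq k$,
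$$\sum_j b'_{ij}g'_j = \sum_{j \neq k} b_{ij}g_j + b_{ik}\sum_j [-b_{kj}]_+g_j - b_{ik}g_k' = \sum_j b_{ij}g_j = 0.$$
Thus $N(\Sigma)$, viewed as a lattice of gradings, does not depend on $\Sigma$. It contains every twin root, and its rank is $n - \rank B \leq 1$. Since twin roots are primitive, $|\Phi| \leq 2$. The result follows from Theorem \ref{main}.
\end{proof}

\begin{corollary}
If $n \leq 3$, then $U$ is a Krull domain.
\end{corollary}

\begin{proof}
If no seed has two proportional columns, then the mutation class is pure by Proposition \ref{pure} and $\Phi = \emptyset$, so Theorem \ref{main} applies. Otherwise, some seed has proportional columns $b_i$ and $b_j$ with $i \neq j$, whence $b_{ij} = 0$. Since $n \leq 3$, the mutable part of its quiver has no oriented cycle. For such a seed, $A$ is generated by the elements $x_k$ and $x_k'$ with $k \leq n$, together with the frozen variables and their inverses \cite[Theorem 1.20]{bfz}. Hence $A$ is noetherian, and $U$ is a Krull domain by Proposition \ref{finite}.
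\end{proof}

\end{document}
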